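\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\begin{document}

\begin{center}{\bf\Large The critical dimension of an arbitrary\\[4pt] Gaussian random field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 16pt

{\small
\noindent{\bf Abstract.} We determine, for every continuous Gaussian random field with i.i.d.~components, the dimension at which points cease to be hit. This critical dimension $Q$ is defined like the Hausdorff dimension of the parameter set, with the diameter of a set replaced by the expected oscillation of the field on it. The range of the field in $\IR^d$ has Hausdorff dimension $\min(d,Q)$. No H\"older condition, stationarity or local nondeterminism is assumed. These results follow from upper and lower bounds on hitting probabilities that also allow arbitrary continuous drifts and independent components with different laws. For fields with stationary increments, we give a formula for $Q$, and we obtain stationary processes that hit points in $\IR^d$ but have no local time. The proof uses optimal transport and hypercontractivity to construct a measure on the parameter set that depends on the sample path.
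}
\vskip 16pt

\section{Introduction}

A set $A\subset\IR^d$ is {\em polar} for an $\IR^d$-valued random field $v=(v(t),\,t\in T)$ if
$$
  P\{v(T)\cap A\neq\emptyset\}=0 .
$$
The first question about a given field is whether points are polar. In the familiar examples, the answer depends on a single number $Q$, the {\em critical dimension}: points are hit when $d<Q$ and are polar when $d>Q$. For L\'evy processes, the question has a complete answer. By the work of Kesten \cite{Kesten} and Hawkes \cite{Hawkes86}, points are polar exactly when local times do not exist. For Gaussian random fields, sample boundedness and continuity were characterized in full generality by Talagrand \cite{T87}, but polarity of points has been understood only within particular classes.

The best known class consists of the fields on $\IR^k$ whose canonical metric $\rho(t,t')=\Vert v_1(t)-v_1(t')\Vert_{L^2}$ is comparable to $\sum_j|t_j-t'_j|^{\alpha_j}$. Under a two-point nondeterminism condition, Bierm\'e, Lacaux and Xiao \cite{BLX} proved that
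$$
   C^{-1}\,\mbox{Cap}_{d-Q}(A)\le P\{v(T)\cap A\ne\emptyset\}\le C\,\cH^{d-Q}(A),\qquad Q=\sum_j\alpha_j^{-1},
$$
where Cap is Bessel--Riesz capacity and $\cH^{d-Q}$ is Hausdorff measure. Under further structural assumptions, Dalang, Mueller and Xiao \cite{DMX} showed that points are polar when $d=Q$, by extending a covering argument of Talagrand \cite{T98}. Their theorem applies to linear stochastic heat and wave equations, and contains an earlier result of Mueller and Tribe \cite{MT}. Hakiki, Lee and Xiao \cite{HLX} recently treated variograms with logarithmic corrections. The related problem of finding the dimension of the range has been studied for stationary increments by Hawkes \cite{Hawkes77}, and for components with different H\"older indices by Cuzick \cite{Cuzick}.

For i.i.d.~components, all of these results identify $Q$ with the Hausdorff dimension of $(T,\rho)$. Lower bounds come from the energy of a fixed measure on $T$, and upper bounds come from covering $T$ by $\rho$-balls. The two agree when the oscillation of $v$ on a ball of radius $r$ is $r^{1+o(1)}$. For a general continuous field, this oscillation can tend to zero arbitrarily slowly, and the two methods give different answers. Hakiki and Viens \cite{HV} examined this situation. They showed that the dimension of the range is always a.s.~constant, but could only bound the constant, even for the images of sets under logarithmic Brownian motion. They conjectured that, for suitably regular parameter sets, this constant determines which sets are hit.

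In this paper, we find the critical dimension of every continuous Gaussian random field with i.i.d.~components. For $S\subset T$, let $w(S)$ be the expected oscillation of one component on $S$, and set
\begin{equation}\label{eQ}
  Q=\inf\Big\{s>0:\ \inf_{T\subset\cup_j S_j}\ \sum_j w(S_j)^s=0\Big\}\in[0,\infty].
\end{equation}
We prove that points are polar when $d>Q$, that they are not when $d<Q$, and that the range has dimension $\min(d,Q)$ (Theorem \ref{thmQ}; the origin requires a normalization). By the majorizing measure theorem, $Q$ is a function of the metric space $(T,\rho)$, but it is not its Hausdorff dimension. We construct stationary processes on $[0,1]$ for which the Hausdorff dimension is at most $1$ and $Q$ is as large as we please. We also obtain bounds on hitting probabilities of general sets (Theorem \ref{thmsets}), which prove a form of the conjecture of \cite{HV}.

We do not decide the single remaining case $d=Q$, so the theorem of \cite{DMX} is not a consequence of ours. That case cannot be decided from the canonical metric known up to constant factors: see Remark \ref{remcrit}.

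The difficulty lies in the lower bounds. In the stationary examples just mentioned, every measure on $T$ has infinite energy. The parameters that account for the size of the range are exceptional, so we need a measure that depends on the sample path. We start from a Frostman measure $\mu$ for the expected oscillation. We then use optimal transport to choose a parameter $\tau$, with law $\mu$, at which the field is as large as possible. This one choice is efficient on all scales at once. We apply it to a field that is weakly correlated with a random linear combination of $m$ independent copies of $v$, and we compare two choices $\tau$ and $\tau'$ made from the same $m$ copies. Where $\mu$ is spread out, hypercontractivity shows that $\tau$ and $\tau'$ are rarely close. Where $\mu$ is concentrated, the oscillation is large, and the two choices push the $m$ copies in different directions. A random projection then brings us back from $m$ copies to one.

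Several ingredients come from earlier work. Obtaining Frostman measures from weighted covers is the method of Howroyd \cite{Howroyd}, and the projection step is the energy method of Kaufman \cite{Kaufman}. Couplings of a Gaussian process with an index of prescribed law go back to Fernique \cite{Fernique}; see also Liu \cite{Liu}. The idea of Lemma \ref{lemlc} is taken from the work of Hua, Song and Tudose \cite{HST}. The passage from the Lebesgue measure of the range to the polarity of a given point follows \cite{T98,DMX}. Covering numbers and local Gaussian widths were combined, on a single scale, in Mourtada's estimate of the Wills functional \cite{Mourtada}.

The results are stated in Section \ref{secmain}. After four preliminary lemmas in Section \ref{secprelim}, we construct the random measure in Section \ref{secprop}. In Section \ref{secvol}, we use it to estimate the Lebesgue measure of the range, and in Section \ref{sechit}, we deduce the results on polarity. Section \ref{secstat} treats fields with stationary increments.

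\section{Main assumptions and results}\label{secmain}

Let $T$ be a compact metric space. Let $v=(v_1,\dots,v_d)$ be a centered continuous Gaussian random field on $T$ with independent components, which need not have the same law. Let $f:T\to\IR^d$ be a continuous function, and set $Y=v+f$. We write $\lambda_d$ for Lebesgue measure on $\IR^d$, and $\osc_S g=\sup_S g-\inf_S g$. For $t,t'\in T$ and non-empty $S\subset T$, define
$$
  \rho_i(t,t')=\Vert Y_i(t)-Y_i(t')\Vert_{L^2},\qquad w_i(S)=E(\osc_S Y_i),\qquad V(S)=\prod_{i=1}^d w_i(S).
$$
By independence, $V(S)$ is the expected volume of the smallest box that contains $Y(S)$. For $s>0$, let
$$
   \cH_s(T)=\inf\sum_j V(S_j)^s,
$$
where the infimum is over all finite or countable covers of $T$. Clearly,
\begin{equation}\label{etrivial}
   E[\lambda_d(Y(T))]\le \cH_1(T).
\end{equation}
Our first aim is to show that nothing is lost in \eqref{etrivial}, apart from an arbitrarily small change in the exponent. The main step concerns finite parameter sets. For $\eta>0$, set
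$$
   U(S)=\prod_{i=1}^d\,(w_i(S)+\eta).
$$

\begin{prop}\label{propkey}
Fix $p>1$ and $\varepsilon>0$. There are an integer $m\ge3$ and a constant $C$, depending only on $d$, $p$ and $\varepsilon$, with the following property. Let $F\subset T$ be finite, with $w_i(F)\le1$ for all $i$. Let $\eta=2^{-N}$ with $N\in\IN$, let $0<H\le1$, and let $\mu$ be a probability measure on $F$ such that
\begin{equation}\label{efrost}
   \mu(S)\le H^{-1}U(S)^p\qquad\mbox{for all non-empty } S\subset F.
\end{equation}
Then one can construct $m$ independent copies of $(v(t),\,t\in F)$ and a random measure $\nu$ on $F$ such that $\nu(F)\le1$, $E[\nu(F)]\ge1-\varepsilon$ and
\begin{equation}\label{eenergy}
   E\left[\int\!\!\!\int\prod_{i=1}^d\frac{1}{\max\big(\rho_i(t,t'),\,|G_i(t)-G_i(t')|,\,\eta\big)}\,\nu(dt)\,\nu(dt')\right]\le\frac CH .
\end{equation}
Here, $G_i(t)\in\IR^m$ is the vector formed by the $m$ copies of $v_i(t)$.
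\end{prop}

We prove this in Section \ref{secprop}, and deduce the following theorem in Section \ref{secvol}.

\begin{theorem}\label{thmvol}
Fix $s>1$ and $\varepsilon>0$. There is $c>0$, depending only on $d$, $s$ and $\varepsilon$, such that if $w_i(T)\le1$ for all $i$, then
$$
    P\{\lambda_d(Y(T))\ge c\,\cH_s(T)\}\ge1-\varepsilon .
$$
\end{theorem}

The condition $w_i(T)\le 1$ can always be arranged by scaling. Therefore, $Y(T)$ has positive Lebesgue measure a.s.~as soon as $\cH_s(T)>0$ for some $s>1$.

For hitting probabilities, we suppose that $\sigma_i(t)=\Vert v_i(t)\Vert_{L^2}$ is positive on $T$, and we set $\hat Y_i=Y_i/\sigma_i$.

\begin{assumption}\label{assump}
There are $K<\infty$ and $\varepsilon_0>0$ such that for all $i$, and all $t,t'\in T$ with $\Vert v_i(t)-v_i(t')\Vert_{L^2}\le\varepsilon_0$,
$$
    |\sigma_i(t)-\sigma_i(t')|\le K\,\Vert \hat Y_i(t)-\hat Y_i(t')\Vert_{L^2}.
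$$
\end{assumption}

\begin{remark}\label{remassump}
(a) The assumption holds when the variances are constant. Since $Y$ and $\hat Y$ have the same zeros, it is therefore only a normalization.

(b) It holds when each $f_i$ is a non-zero constant, because $E(\hat Y_i)=f_i/\sigma_i$.

(c) It holds for every $f$ under the two-point condition used in \cite{BLX,HV}: for some $c>0$,
\begin{equation}\label{etwo}
  \Var(v_i(t)\mid v_i(t'))\ge c\,\Vert v_i(t)-v_i(t')\Vert_{L^2}^2\quad\mbox{whenever }\Vert v_i(t)-v_i(t')\Vert_{L^2}\le\varepsilon_0.
\end{equation}
Indeed, the left-hand side is at most $\sigma_i(t)^2\,\Vert \hat Y_i(t)-\hat Y_i(t')\Vert^2_{L^2}$. Condition \eqref{etwo} is automatic when the variances are constant.
\end{remark}

\begin{theorem}\label{thmhit}
Suppose that the $\sigma_i$ are positive and that Assumption \ref{assump} holds. Fix $s>1$, and suppose that $|f|\le M$. There is a constant $C$, depending only on $s$, $M$, $K$, $\varepsilon_0$ and the law of $v$, such that
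$$
    C^{-1}\,\cH_s(T)\le P\{\exists t\in T:\ Y(t)=0\}\le C\,\cH_1(T).
$$
The upper bound does not require Assumption \ref{assump}.
\end{theorem}

This theorem covers several problems at once. To hit a compact set $A$, one uses the field $v(t)-a$ on $T\times A$. To find a common value in $A$ of independent fields $v^1,\dots,v^n$, one uses the $\IR^{nd}$-valued field $(v^1(t_1)-a,\dots,v^n(t_n)-a)$.

Suppose now that the components of $v$ are i.i.d. Set $w(S)=E(\osc_S v_1)$, and define $Q$ by \eqref{eQ}. This number does not depend on $d$. Our main result is the following.

\begin{theorem}\label{thmQ}
Let $v$ be any centered continuous $\IR^d$-valued Gaussian random field on $T$ with i.i.d.~components.

(a) Almost surely, $\dim_H v(T)=\min(d,Q)$. Further, $\lambda_d(v(T))>0$ a.s.~if $d<Q$, and $\lambda_d(v(T))=0$ a.s.~if $d>Q$.

(b) Suppose that the variance of $v_1$ does not vanish. If $d>Q$, then all points are polar. If $d<Q$, then no point $z\ne0$ is polar.
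\end{theorem}

By Theorem \ref{thmhit}, the origin obeys the same rule, with $Q$ computed for $v/\sigma_1$. Under \eqref{etwo}, there is no need to make this change.

For a compact set $A\subset\IR^d$ and $s>0$, let $\cM_s(A)$ be the infimum of $\sum_j r_j^s$ over all covers of $T\times A$ by sets $S_j\times B_j$, where $B_j$ is a cube of side $r_j>0$ and $w(S_j)\le r_j$. We write $\dim_P$ for packing dimension.

\begin{theorem}\label{thmsets}
Let $v$ be as in Theorem \ref{thmQ}(b), and suppose that \eqref{etwo} holds. For $s>d$ and $M>0$, there is $C$ such that for all non-empty compact sets $A\subset[-M,M]^d$,
$$
   C^{-1}\cM_s(A)\le P\{v(T)\cap A\ne\emptyset\}\le C\,\cM_d(A).
$$
The set $A$ is not polar if $\dim_HA>d-Q$, and is polar if $\dim_PA<d-Q$. If, as $r\downarrow0$, $T$ can be covered by $r^{-Q-o(1)}$ sets $S$ with $w(S)\le r$, then $A$ is polar as soon as $\dim_HA<d-Q$.
\end{theorem}

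Theorems \ref{thmhit}, \ref{thmQ} and \ref{thmsets} are proved in Section \ref{sechit}.

\begin{remark}
(a) If $(T,\rho)$ has finite upper box dimension, then Dudley's entropy bound gives $r/2\le w(S)\le Cr\sqrt{\log(1/r)}$ for sets of small $\rho$-diameter $r$. In this case, $Q=\dim_H(T,\rho)$. In the setting of \cite{BLX,DMX}, we recover $Q=\sum_j\alpha_j^{-1}$.

(b) Theorem \ref{thmQ}(a) identifies, for compact parameter sets, the constant whose existence was proved in \cite{HV}. The last statement of Theorem \ref{thmsets} says that the stochastic codimension of $v(T)$ is $d$ minus this constant, when $Q\le d$. This is the conjecture of \cite{HV}, with the covering condition as the regularity hypothesis, which was left unspecified there.

(c) We also obtain a comparison principle. Let $u$ be a second field as in Theorem \ref{thmQ}, whose canonical metric is at most a constant times that of $v$. The Sudakov--Fernique inequality gives $Q(u)\le Q(v)$, so $\dim_Hu(T)\le\dim_Hv(T)$ a.s. If the variances do not vanish and one non-zero point is polar for $v$ in dimension $d$, then all points are polar for $u$ in dimension $d+1$.
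\end{remark}

\begin{remark}\label{remcrit}
Mattila \cite{Mattila86} constructed a compact set $E\subset\IR^2$ and a diffeomorphism $\phi$ such that almost all orthogonal projections of $E$ onto lines have length zero, while this fails for $\phi(E)$. Let $d=1$ and $v(t)=Z_0+t_1Z_1+t_2Z_2$, where the $Z_j$ are independent standard normal variables. Conditioning on $(Z_1,Z_2)$, we see that all points are polar for $(v(t),\,t\in E)$, and that no point is polar for $(v(\phi(t)),\,t\in E)$. These two fields have comparable canonical metrics. So the case $d=Q$ requires additional information, such as the assumptions of \cite{DMX}.
\end{remark}

\section{Preliminaries}\label{secprelim}

Set $e_i(S)=E(\sup_Sv_i)$, so that $E(\osc_Sv_i)=2e_i(S)$. Since $\osc_S$ is a seminorm and $v$ is symmetric, and since $\Vert Z\Vert_{L^2}\le2E|Z|$ for every normal variable $Z$,
\begin{equation}\label{ebasic}
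  \max\Big(2e_i(S),\ \osc_Sf_i,\ \tfrac12\diam_{\rho_i}S\Big)\le w_i(S)\le 2e_i(S)+\osc_Sf_i .
\end{equation}
Also, $\osc_Sf_i\le\diam_{\rho_i}S$.

In this section and the next, $F\subset T$ is finite. We write $v_i(t)=\langle x_{i,t},y\rangle$ for $t\in F$, where $y$ is a standard Gaussian vector in some $\IR^n$, and the vectors $x_{i,t}$ lie in orthogonal subspaces for different values of $i$. Recall Gaussian concentration \cite{Ledoux}: if $\varphi$ is $R$-Lipschitz on $\IR^n$, then
\begin{equation}\label{econc}
   E\exp\big(a\,[\varphi(y)-E\varphi(y)]\big)\le\exp(a^2R^2/2),\qquad a\in\IR .
\end{equation}
For $k\in\IN^d$, where $0\in\IN$, we set $|k|=k_1+\dots+k_d$.

\begin{lemma}\label{lemfrost}
Let $1<p<s$ and $0<\eta\le1$, and assume that $w_i(F)\le1$ for all $i$. Suppose that $\sum_jU(S_j)^s\ge H>0$ for every cover of $F$. Then there is a probability measure $\mu$ on $F$ such that $\mu(S)\le K_1H^{-1}U(S)^p$ for all $S\subset F$. The constant $K_1\ge1$ depends only on $d$, $p$ and $s$.
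\end{lemma}

\begin{proof}
Let $M$ be the largest total mass of a measure on $F$ that gives mass at most $U(S)^p$ to each $S$. Then $M\le U(F)^p\le2^{dp}$, and it suffices to show that $H\le K_1M$. By linear programming duality, there are weights $c_S\ge0$ such that
$$
   \sum_Sc_S1_S\ge1\ \mbox{ on }F,\qquad\sum_Sc_SU(S)^p=M .
$$
We shall turn this weighted cover into an ordinary one.

Say that $S$ has class $k\in\IN^d$ if $2^{-k_i}<w_i(S)+\eta\le2^{1-k_i}$ for all $i$. Let $\theta_k=\prod_i(2(k_i+1)^2)^{-1}$, so that $\sum_k\theta_k<1$. Let $F_k$ be the set of $t\in F$ for which the sets of class $k$ that contain $t$ have total weight at least $\theta_k$. The $F_k$ cover $F$. Fix $k$ with $F_k\ne\emptyset$, and set
$$
    N_k=\theta_k^{-1}\sum_{S\mbox{\scriptsize\ of class }k}c_S\le\theta_k^{-1}M\,2^{p|k|}.
$$
Then $0\le\log N_k\le C(1+|k|)$.

By \eqref{ebasic}, sets of class $k$ have diameter at most $4$ for the distance $\max_i2^{k_i}\rho_i$. A subset of $F_k$ whose mutual distances exceed $4$ therefore has at most $N_k$ points. Hence $F_k$ is covered by at most $N_k$ of its own balls of radius $4$.

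Let $B\subset F_k$ be one of these balls, with center $a$. For $S$ of class $k$ that meets $B$, let $Z_S=2^{k_i}\max_{S\cap B}(v_i-v_i(a))$. This is a $4$-Lipschitz function of $y$, and its mean is at most $1$ by \eqref{ebasic}. Considering the point of $B$ where $v_i$ is largest, we see that
$$
   \exp\Big(2^{k_i}\max_B(v_i-v_i(a))\Big)\le\theta_k^{-1}\sum_Sc_S\,e^{Z_S}.
$$
By Jensen's inequality and \eqref{econc}, $2^{k_i}e_i(B)\le9+\log N_k$. Since $\eta\le2^{1-k_i}$, \eqref{ebasic} gives $U(B)\le C(1+|k|)^d\,2^{-|k|}$. Summing over all the balls, we obtain
$$
   H\le CM\sum_{k\in\IN^d}\theta_k^{-1}(1+|k|)^{ds}\,2^{-(s-p)|k|},
$$
and the series converges.
\end{proof}

In the next three lemmas, $\mu$ is a probability measure on $F$ that charges every point. A {\em coupling} is a joint law of a standard Gaussian vector $y\in\IR^n$ and of a point $\tau\in F$ with law $\mu$.

\begin{lemma}\label{lemlc}
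Let $\pi$ be a coupling, and let $h(t)=\frac12E_\pi(y\mid\tau=t)$. There is a coupling such that, for all $t\in F$ and $x\in\IR^n$,
$$
    E\big[\exp\langle x,y-h(t)\rangle\ \big|\ \tau=t\big]\le e^{|x|^2/2}.
$$
\end{lemma}

\begin{proof}
For a family $\ell=(\ell_t,\,t\in F)$ of affine functions on $\IR^n$, let
$$
   L(y)=\log\sum_t\mu(t)e^{\ell_t(y)},\qquad\Psi(\ell)=E[L(y)]-\sum_t\mu(t)\,\ell_t(h(t)).
$$
The function $\Psi$ is smooth. Since $\sum_t\mu(t)h(t)=0$, it is unchanged when the same affine function is added to all the $\ell_t$. The last sum is equal to $\frac12E_\pi[\ell_\tau(y)]+\frac12E[\sum_t\mu(t)\ell_t(y)]$, so
$$
   \Psi(\ell)\ge\log\min_t\mu(t)+\frac12E\Big[\max_t\ell_t(y)-\sum_t\mu(t)\ell_t(y)\Big].
$$
This expectation is continuous and positively homogeneous in $\ell$, and it is positive unless all the $\ell_t$ coincide. Therefore $\Psi$ attains its minimum.

At a minimum, set $p_t(y)=\mu(t)e^{\ell_t(y)-L(y)}$. The vanishing of the gradient means that $E[p_t(y)]=\mu(t)$ and $E[y\,p_t(y)]=\mu(t)h(t)$. Given $y$, choose $\tau=t$ with probability $p_t(y)$. This defines a coupling. Given $\tau=t$, the vector $y$ has mean $h(t)$ and density proportional to $e^{-|y|^2/2-\varphi(y)}$, where $\varphi=L-\ell_t$ is convex. Now
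$$
   \int e^{\langle x,y\rangle-|y|^2/2-\varphi(y)}\,dy=e^{|x|^2/2}\int e^{-|z|^2/2-\varphi(z+x)}\,dz,
$$
and the last integral is log-concave in $x$ by Pr\'ekopa's theorem \cite{Prekopa}. So the function $\log E[e^{\langle x,y\rangle}\mid\tau=t]-|x|^2/2$ is concave. It lies below its tangent at the origin, which is $\langle x,h(t)\rangle$.
\end{proof}

The next lemma provides a single coupling under which every component, on every scale, is large at $\tau$ unless $\tau$ falls in a set of small width.

\begin{lemma}\label{lemsteer}
There is a coupling with the following property. Let $1\le i\le d$, $a\in A\subset F$ and $R,W>0$, and suppose that $\rho_i(t,a)\le R$ for all $t\in A$. Then there is a non-random set $S\subset A$, which is empty or satisfies $e_i(S)\le8dW$, such that
$$
   P\{\tau\in A\setminus S,\ v_i(\tau)-v_i(a)\le W\}\le2\exp\Big(-\frac{W^2}{2R^2}\Big).
$$
\end{lemma}

\begin{proof}
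For each $i$, let $\pi_i$ be a coupling that maximizes $E[v_i(\tau)]$. By Kantorovich duality \cite[Theorem 5.10]{Villani}, there is $\psi_i:F\to\IR$ such that, $\pi_i$-a.s., $\tau$ maximizes $v_i-\psi_i$ over $F$. We may suppose that under $\pi_i$, the component of $y$ orthogonal to all the $x_{i,t}$, $t\in F$, is independent of $\tau$. Apply Lemma \ref{lemlc} to $\pi=d^{-1}\sum_i\pi_i$. We claim that the resulting coupling has the stated property.

Let $\varphi=\max_{t\in A}(v_i(t)-v_i(a)-\psi_i(t))$, which is an $R$-Lipschitz function of $y$. Define
\begin{align*}
   S&=\{t\in A:\ E\varphi+\psi_i(t)\le8dW\},\\
   S'&=\{t\in A:\ E_{\pi_i}(\varphi\mid\tau=t)\le E\varphi-4dW\}.
\end{align*}
If $S\neq\emptyset$, then restricting the maximum to $S$ gives $E\varphi\ge e_i(S)+E\varphi-8dW$, so $e_i(S)\le8dW$. By \eqref{econc}, the conditional Jensen inequality and Chebyshev's inequality, $\mu(S')\le\exp(-W^2/(2R^2))$.

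Let $t\in A\setminus(S\cup S')$. Under $\pi_i$, on $\{\tau=t\}$, we have $v_i(t)-v_i(a)=\varphi+\psi_i(t)$. It follows that
$$
   \langle x_{i,t}-x_{i,a},h(t)\rangle=\frac1{2d}\,E_{\pi_i}\big(v_i(t)-v_i(a)\mid\tau=t\big)>2W .
$$
Since $|x_{i,t}-x_{i,a}|\le R$, Lemma \ref{lemlc} shows that under the new coupling,
$$
   P\{v_i(t)-v_i(a)\le W\mid\tau=t\}\le\exp(-W^2/(2R^2)).\qedhere
$$
\end{proof}

Fix a coupling, an integer $m\ge 3$ and $\delta\in\,]0,1/2]$. Let $y^0,\dots,y^m$ be standard Gaussian vectors in $\IR^n$, and let $\xi$ be uniform on the unit sphere of $\IR^m$, all independent. Set
\begin{equation}\label{enoise}
   y=\delta\sum_{j=1}^m\xi_j\,y^j+\sqrt{1-\delta^2}\;y^0 .
\end{equation}
Then $y$ is a standard Gaussian vector, independent of $\xi$. Draw $\tau$ from its conditional law given $y$ under the coupling, using fresh randomness. Let $\cY=(y^1,\dots,y^m)$, and let $(\xi',y',\tau')$ be a conditionally independent copy of $(\xi,y,\tau)$ given $\cY$. Note that $\xi$ and $\xi'$ are independent.

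\begin{lemma}\label{lemhyper}
Let $t\mapsto z_t$ be a map from $F$ to a Euclidean space, and set $\Delta(t,t')=|z_t-z_{t'}|$ and $\theta=(1-\delta^2)/(1+\delta^2)$. For every non-empty $L\subset F$,
$$
   E\Big[1_L(\tau)1_L(\tau')\,e^{-\Delta(\tau,\tau')^2/2}\Big]\le\max_{t\in L}\Big(\sum_{t'\in F}\mu(t')\,e^{-\Delta(t,t')^2/4}\Big)^\theta .
$$
\end{lemma}

\begin{proof}
Let $q=1+\delta^2$, so that $q(1+\theta)=2$. Let $\phi\ge0$ be a function on $F$, and set $\Phi(y)=E(\phi(\tau)\mid y)$. Given $\xi$ and $\cY$, the conditional mean of $\phi(\tau)$ is $(P_\delta\Phi)(\sum_j\xi_jy^j)$, where $P_\delta$ is the Ornstein--Uhlenbeck operator with correlation $\delta$. Nelson's inequality \cite{Nelson} states that $\Vert P_\delta\Phi\Vert_2\le\Vert\Phi\Vert_q$. Together with Jensen's inequality, it gives
\begin{equation}\label{enelson}
   E[\phi(\tau)\phi(\tau')]=E\big[E(\phi(\tau)\mid\cY)^2\big]\le\Vert\Phi\Vert_q^2\le\Big(\sum_t\mu(t)\phi(t)^q\Big)^{1+\theta}.
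\end{equation}

Let $\zeta$ be an independent standard Gaussian vector, and set $X_t=\exp(\langle\zeta,z_t\rangle-|z_t|^2)$. Then $E(X_tX_{t'})=e^{-\Delta(t,t')^2/2}$. Apply \eqref{enelson} with $\phi(t)=1_L(t)X_t$, and integrate over $\zeta$. The left-hand side in the lemma is then at most
$$
   \sum_{t\in L}\mu(t)\,E\Big[X_t^q\Big(\sum_{t'}\mu(t')X_{t'}^q\Big)^\theta\Big]=\sum_{t\in L}\mu(t)\,E\Big[X_t^2\Big(\sum_{t'}\mu(t')(X_{t'}/X_t)^q\Big)^\theta\Big].
$$
Under the probability measure with density $X_t^2$, the vector $\zeta$ is shifted by $2z_t$. So $\log(X_{t'}/X_t)$ is normal with mean $-\Delta(t,t')^2$ and variance $\Delta(t,t')^2$, and $(X_{t'}/X_t)^q$ has mean $\exp(-(1-\delta^4)\Delta(t,t')^2/2)$. Since $\theta<1$ and $\delta^4\le 1/2$, Jensen's inequality completes the proof.
\end{proof}

\section{Proof of Proposition \ref{propkey}}\label{secprop}

After discarding points, we may assume that $\mu$ charges every point of $F$. Choose $\delta\in\,]0,1/2]$ and $b>0$ so small that, with $\theta$ as in Lemma \ref{lemhyper},
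$$
    p':=\theta\,\big(p-(3dp+1)b\big)>1 .
$$
Fix an integer $m\ge\max(3,1+p/b)$. These choices depend only on $d$ and $p$, and so do the constants $C$ in Steps 1 and 2.

Use the construction \eqref{enoise}, with the coupling of Lemma \ref{lemsteer}. Set
$$
   G_i(t)=\big(\langle x_{i,t},y^j\rangle\big)_{1\le j\le m},\qquad g_i(t)=\langle x_{i,t},y\rangle,\qquad\tilde G_i(t)=G_i(t)-\delta\,g_i(t)\,\xi .
$$
Given $\xi$, the Gaussian family $(\tilde G_i(t))$ is uncorrelated with $y$, hence independent of $(y,\tau)$. The conditional covariance matrix of $\tilde G_i(t)-\tilde G_i(t')$ is $|x_{i,t}-x_{i,t'}|^2(I-\delta^2\xi\xi^{\sf T})$, which is at most $\rho_i(t,t')^2I$.

\medskip\noindent{\em Step 1. The good event.} Fix $k\in\{0,\dots,N\}^d$ with $|k|\ge1$, and set
$$
   r_i=2^{1-k_i},\qquad\Lambda=2^{b|k|},\qquad\alpha=H^{-1}\Lambda^{3dp+1}\,2^{-p|k|},\qquad\Delta^2=\sum_{i=1}^d\frac{\rho_i^2}{r_i^2}.
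$$
The distance $\Delta$ is of the form considered in Lemma \ref{lemhyper}. Let $B(t,r)$ denote its closed balls in $F$. Call $t$ {\em heavy} if $\mu(B(t,\Lambda))>\alpha$, and {\em light} otherwise. Let $(a_j)$ be a maximal family of heavy points with mutual distances greater than $2\Lambda$. The balls $B(a_j,\Lambda)$ are disjoint, so this family has at most $1/\alpha\le\Lambda^{p/b}$ members. Set $A_j=B(a_j,3\Lambda)$. If $t$ is heavy, then $B(t,\Lambda)\subset A_j$ for some $j$.

Let $\Omega_k$ be the event that, for every $j$ such that $\tau\in A_j$, the following two conditions hold:
\begin{itemize}
\item[(i)] there is $i$ with $k_i\ge1$ and $g_i(\tau)-g_i(a_j)>\Lambda^3r_i$;
\item[(ii)] for all $i$, $|\tilde G_i(\tau)-\tilde G_i(a_j)|\le\Lambda^2r_i$.
\end{itemize}
We claim that
\begin{equation}\label{ebad}
    P(\Omega_k^c)\le C/\Lambda=C\,2^{-b|k|}.
\end{equation}

For each $j$, and each $i$ with $k_i\ge1$, apply Lemma \ref{lemsteer} with $A=A_j$, $a=a_j$, $R=3\Lambda r_i$ and $W=\Lambda^3r_i$. This gives sets $S_{j,i}$. Let $S_j$ be their intersection over these values of $i$, and suppose that it is not empty. If $k_i\ge1$, then by \eqref{ebasic} and the inequality $\eta\le r_i$,
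$$
   w_i(S_j)+\eta\le16d\Lambda^3r_i+6\Lambda r_i+r_i .
$$
If $k_i=0$, then $w_i(S_j)+\eta\le2=r_i$. Therefore, by \eqref{efrost},
$$
   \mu(S_j)\le CH^{-1}\Lambda^{3dp}\,2^{-p|k|}=C\alpha/\Lambda .
$$
If $\tau\in A_j\setminus S_j$, then $\tau\notin S_{j,i}$ for some $i$ with $k_i\geq 1$. So the probability that $\tau\in A_j$ and (i) fails is at most $C\alpha/\Lambda+2d\,e^{-\Lambda^4/18}$.

By conditioning on $(\xi,y,\tau)$, we see that the probability that $\tau\in A_j$ and (ii) fails is at most $d\,P\{|Z|>\Lambda/3\}\le Ce^{-\Lambda}$, where $Z$ is a standard Gaussian vector in $\IR^m$. Summing over $j$ gives \eqref{ebad}.

Choose $n_0\ge1$, depending only on $d$, $p$ and $\varepsilon$, so that $2^{bn_0}\ge\sqrt d$ and the sum of the right-hand side of \eqref{ebad} over all $k\in\IN^d$ with $|k|\ge n_0$ is at most $\varepsilon$. Let $\Omega_*$ be the intersection of the events $\Omega_k$ over $k\in\{0,\dots,N\}^d$ with $|k|\ge n_0$. Define
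$$
     \nu(\{t\})=P(\{\tau=t\}\cap\Omega_*\mid\cY).
$$
Then $\nu(F)\le1$ and $E[\nu(F)]\ge1-\varepsilon$. Let $\Omega'_*$ be the event defined like $\Omega_*$, but from $(\xi',y',\tau')$.

\medskip\noindent{\em Step 2. Close pairs are rare.} Let
$$
   \Gamma_i=\max\big(\rho_i(\tau,\tau'),\,|G_i(\tau)-G_i(\tau')|\big).
$$
For $k\in\{0,\dots,N\}^d$, let $D_k$ be the event that $\Omega_*$ and $\Omega_*'$ occur and that $\Gamma_i\le 2^{1-k_i}$ for all $i$ with $k_i\ge1$. We claim that for $|k|\ge n_0$,
\begin{equation}\label{epair}
    P(D_k)\le CH^{-1}2^{-p'|k|}.
\end{equation}
We keep the notation of Step 1. By \eqref{ebasic}, $\rho_i\le2$ on $F\times F$. So on $D_k$, we have $\rho_i(\tau,\tau')\le r_i$ for all $i$, and $\Delta(\tau,\tau')\le\sqrt d\le\Lambda$.

{\em Case 1: $\tau$ and $\tau'$ are both light.} By Lemma \ref{lemhyper}, applied to the set of light points, this part of $D_k$ has probability at most
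$$
    e^{d/2}\big(\alpha+e^{-\Lambda^2/4}\big)^\theta\le C\alpha^\theta\le CH^{-1}2^{-p'|k|}.
$$
We have used the inequalities $\alpha\ge\Lambda^{-p/b}$ and $H\le1$.

{\em Case 2: one of them, say $\tau$, is heavy.} Then $\tau$ and $\tau'$ belong to the same ball $A_j$. Let $i$ be given by (i) for $\tau$, and set $u=g_i(\tau)-g_i(a_j)>\Lambda^3r_i$. By (ii), for $\tau$ and for $\tau'$, there is a real number $u'$ such that
$$
   |G_i(\tau)-G_i(a_j)-\delta u\,\xi|\le\Lambda^2r_i,\qquad|G_i(\tau')-G_i(a_j)-\delta u'\xi'|\le\Lambda^2r_i .
$$
Since $k_i\ge1$, we also have $|G_i(\tau)-G_i(\tau')|\le r_i$. Hence $\delta\,|u\xi-u'\xi'|\le3\Lambda^2r_i$, and so $\xi$ is within distance $3/(\delta\Lambda)$ of the line spanned by $\xi'$. Because $\xi$ and $\xi'$ are independent and uniform on the sphere, this has probability at most $C\Lambda^{-(m-1)}\le C2^{-p|k|}$. This proves \eqref{epair}.

\medskip\noindent{\em Step 3. The energy.} After allowing $C$ to depend on $n_0$, \eqref{epair} holds for all $k\in\{0,\dots,N\}^d$. Let $k_i\ge0$ be the least integer such that $2^{-k_i}\le\max(\Gamma_i,\eta)$. Then $k_i\le N$, and $\Gamma_i<2^{1-k_i}$ if $k_i\ge1$. Therefore, the left-hand side of \eqref{eenergy} is
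$$
   E\Big[1_{\Omega_*\cap\Omega'_*}\prod_{i=1}^d\frac1{\max(\Gamma_i,\eta)}\Big]\le\sum_k2^{|k|}P(D_k)\le\frac CH\sum_{k\in\IN^d}2^{-(p'-1)|k|}.
$$
The series converges since $p'>1$. This proves Proposition \ref{propkey}. \hfill$\Box$

\section{Proof of Theorem \ref{thmvol}}\label{secvol}

We need the following estimate for one coordinate.

\begin{lemma}\label{lemdens}
Let $m\ge3$. Let $\Theta$ be uniform on the unit sphere of $\IR^m$, and let $Z$ be an independent standard normal variable. There is $C_m$ such that for all $x\in\IR^m$, $a\ge0$, $c\in\IR$ and $\eta>0$,
$$
   P\Big\{\Big|c+\frac{\langle\Theta,x\rangle+aZ}{\sqrt2}\Big|\le\eta\Big\}\le\frac{C_m\,\eta}{\max(|x|,a,|c|,\eta)} .
$$
\end{lemma}

\begin{proof}
Let $L=\max(|x|,a,\eta)$. The density of $\langle\Theta,x\rangle$ is at most $C_m/|x|$, and that of $aZ$ is at most $1/a$. So the probability is at most $C_m\eta/L$, which suffices when $|c|\le4L$. If $|c|>4L$, then given $\Theta$, the event requires $aZ/\sqrt2$ to lie in an interval of length $2\eta$ at distance at least $|c|/2$ from the origin. On such an interval, any centered normal density is at most $1/|c|$.
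\end{proof}

\begin{proof}[Proof of Theorem \ref{thmvol}]
Let $H=\cH_s(T)\le V(T)^s\le1$. We may assume that $H>0$. Set $p=(1+s)/2$, and fix $\eta=2^{-N}$. Since $Y$ is uniformly continuous and $\sup_T|Y|$ is integrable, there are a finite set $F\subset T$ and a measurable map $\pi:T\to F$ such that
$$
    E\Big[\sup_{t\in T}|Y_i(t)-Y_i(\pi(t))|\Big]\le\eta/2,\qquad i=1,\dots,d .
$$
For $S\subset F$, it follows that $V(\pi^{-1}(S))\le U(S)$. So the hypothesis of Lemma \ref{lemfrost} holds. This lemma provides a measure $\mu$ that satisfies \eqref{efrost} with $H$ replaced by $H/K_1$. Let $(G_i)$ and $\nu$ be given by Proposition \ref{propkey}, with $\varepsilon$ replaced by $\varepsilon/4$.

Let $\Theta_1,\dots,\Theta_d$ be uniform on the unit sphere of $\IR^m$, and let $v'$ be a copy of $v$, all independent of each other and of $((G_i),\nu)$. Define
$$
   \tilde Y_i(t)=f_i(t)+\frac{\langle\Theta_i,G_i(t)\rangle+v_i'(t)}{\sqrt2},\qquad t\in F .
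$$
Conditioning on the $\Theta_i$, we see that $\tilde Y$ has the law of $(Y(t),\,t\in F)$. Given $((G_i),\nu)$, the components of $\tilde Y$ are independent.

Partition $\IR^d$ into cubes $I$ of side $\eta$, and let $n_I=\nu\{t:\tilde Y(t)\in I\}$. By Lemma \ref{lemdens} and \eqref{eenergy},
$$
   E\Big[\sum_In_I^2\Big]\le E\Big[\nu\otimes\nu\big\{(t,t'):\ |\tilde Y_i(t)-\tilde Y_i(t')|\le\eta\mbox{ for all }i\big\}\Big]\le\frac{C\eta^d}H,
$$
where $C$ depends only on $d$, $s$ and $\varepsilon$. By Markov's inequality, with probability at least $1-\varepsilon$, we have both $\sum_In_I=\nu(F)\ge1/2$ and $\sum_In_I^2\le2C\eta^d/(\varepsilon H)$. In that case, by the Cauchy--Schwarz inequality, $\tilde Y(F)$ meets at least $cH\eta^{-d}$ cubes, where $c=\varepsilon/(8C)$.

It follows that with probability at least $1-\varepsilon$, the closed $\eta\sqrt d$-neighborhood of $Y(T)$ has Lebesgue measure at least $cH$. As $N\to\infty$, these neighborhoods decrease to the compact set $Y(T)$. The theorem follows.
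\end{proof}

\section{Proofs of Theorems \ref{thmhit}, \ref{thmQ} and \ref{thmsets}}\label{sechit}

\begin{lemma}\label{lemmult}
Let $X$ be a continuous real-valued Gaussian process on a compact set, and let $\phi$ be a non-random function. Suppose that for all $t$ and $t'$,
$$
  \Vert X(t)\Vert_{L^2}\le L,\qquad|\phi(t)|\le L,\qquad|\phi(t)-\phi(t')|\le L\,\Vert X(t)-X(t')\Vert_{L^2}.
$$
Then $E(\osc_S(\phi X))\le2(L+L^2)\,E(\osc_SX)$ for all $S$.
\end{lemma}

\begin{proof}
Fix $t_0\in S$, and write $\phi X=\phi\,(X-X(t_0))+\phi\,X(t_0)$. This gives $\osc_S(\phi X)\le2L\osc_SX+|X(t_0)|\osc_S\phi$. By \eqref{ebasic}, $\osc_S\phi\le2L\,E(\osc_SX)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhit}]
Set $\hat v_i=v_i/\sigma_i$. Cover $T$ by finitely many closed sets such that, for $t$ and $t'$ in the same set and for all $i$,
$$
    \Vert v_i(t)-v_i(t')\Vert_{L^2}\le\varepsilon_0,\qquad E(\hat v_i(t)\hat v_i(t'))\ge1/2 .
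$$
The number of sets depends only on $v$ and $\varepsilon_0$. Since $\cH_s$ is monotone and subadditive, it suffices to prove the theorem when $T$ is one of these sets.

As in \cite{DMX}, we condition on the value at one point. Fix $t_0\in T$, and define
$$
    \alpha_i(t)=E(\hat v_i(t)\hat v_i(t_0))\in[1/2,1],\qquad Z_i(t)=\frac{\hat Y_i(t)}{\alpha_i(t)}-\hat v_i(t_0).
$$
The field $Z$ is Gaussian, has independent components, and is independent of $\hat v(t_0)$. Further, $Y(t)=0$ if and only if $Z(t)=-\hat v(t_0)$. Letting $\gamma_d$ denote the standard Gaussian measure on $\IR^d$, we obtain
\begin{equation}\label{econd}
    P\{\exists t\in T:\ Y(t)=0\}=E[\gamma_d(Z(T))].
\end{equation}

We now compare oscillations. The function $1/\sigma_i$ is Lipschitz for the $L^2$-distance of $Y_i$, and $1/\alpha_i$ is Lipschitz for the $L^2$-distance of $\hat Y_i$. Two applications of Lemma \ref{lemmult} give $E(\osc_SZ_i)\le Cw_i(S)$. Conversely, $1/\alpha_i$ is the standard deviation of $\hat Y_i/\alpha_i$, so $\alpha_i$ is Lipschitz for the $L^2$-distance of this process. By Assumption \ref{assump}, $\sigma_i$ is Lipschitz for the $L^2$-distance of $\hat Y_i$. So under this assumption, we also have $w_i(S)\le CE(\osc_SZ_i)$.

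The upper bound now follows from \eqref{econd} and from \eqref{etrivial} applied to $Z$. For the lower bound, note that $E(\sup_T|Z|)\le C$. By Theorem \ref{thmvol}, applied to a constant multiple of $Z$, and by Markov's inequality, with probability at least $1/2$ we have both $\lambda_d(Z(T))\ge c\,\cH_s(T)$ and $\sup_T|Z|\le4C$. On this event, $\gamma_d(Z(T))\ge c'\,\cH_s(T)$.
\end{proof}

For the rest of the paper, the components of $v$ are i.i.d. For a non-empty compact set $A\subset\IR^d$, we let $\cH_s(T\times A)$ refer to the field $Y(t,a)=v(t)-a$.

\begin{lemma}\label{lemprod}
(a) For $s\ge1$, $\ 2^{-ds}\cM_{ds}(A)\le\cH_s(T\times A)\le2^{ds}\cM_{ds}(A)$.

(b) If $\dim_HA>d-Q$, then $\cM_s(A)>0$ for some $s>d$.
\end{lemma}

\begin{proof}
(a) If $w(S)\le r$ and $B$ is a cube of side $r$, then $V(S\times (B\cap A))\le(2r)^d$. This gives the upper bound. Conversely, let $D\subset T\times A$. Let $S$ be its projection on $T$, and let $\ell_1,\dots,\ell_d$ be the sides of the smallest box that contains its projection on $A$. By \eqref{ebasic}, $w(S)+\ell_i\le2w_i(D)$. For $r>w(S)$, the set $D$ is covered by at most $\prod_i(1+\ell_i/r)$ products of $S$ with cubes of side $r$. Their total cost is
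$$
    r^{ds}\prod_i(1+\ell_i/r)\le\prod_i(r+\ell_i)^s .
$$
Letting $r\downarrow w(S)$ gives the lower bound.

(b) There are $\beta\in[0,d[$ with $\beta>d-Q$, and a probability measure $\kappa$ on $A$, such that $\kappa(B)\le Cr^\beta$ for all cubes $B$ of side $r$. Indeed, if $Q>d$ we can take $\beta=0$, and otherwise we use Frostman's lemma \cite[Theorem 8.8]{Mattila95}. Choose $s>d$ with $s-\beta<Q$. Consider a cover of $T\times A$ as in the definition of $\cM_s(A)$. For each $a\in A$, the sets $S_j$ for which $a\in B_j$ cover $T$. By \eqref{eQ}, there is $c>0$, independent of the cover and of $a$, such that
$$
     \sum_j1_{B_j}(a)\,r_j^{s-\beta}\ge c .
$$
Integrating with respect to $\kappa$ gives $C\sum_jr_j^s\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmQ}]
When $f$ is constant, $V(S)=w(S)^d$. So $\cH_1(T)=0$ if $d>Q$, and $\cH_s(T)>0$ for some $s>1$ if $d<Q$.

(a) The statements about Lebesgue measure follow from \eqref{etrivial} and Theorem \ref{thmvol}. All moments of a seminorm of a Gaussian vector are comparable \cite{Ledoux}, so $E[(\diam v(S))^s]\le C\,w(S)^s$. For $s>Q$, it follows that $v(T)$ has zero $s$-dimensional Hausdorff measure a.s. Thus $\dim_Hv(T)\le\min(d,Q)$.

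For the reverse inequality, we may assume that $Q>0$. Let $\max(0,d-Q)<\beta<d$, and let $A$ be a product of Cantor sets whose Hausdorff and box dimensions are both equal to $\beta$. By Lemma \ref{lemprod} and Theorem \ref{thmvol}, the set $\{v(t)-a:\,t\in T,\,a\in A\}$ has positive Lebesgue measure a.s. It is a Lipschitz image of $v(T)\times A$, which has Hausdorff dimension at most $\dim_Hv(T)+\beta$ by \cite[Theorem 8.10]{Mattila95}. Therefore $\dim_Hv(T)\ge d-\beta$ a.s., and we let $\beta$ decrease to $\max(0,d-Q)$.

(b) Apply Theorem \ref{thmhit} with $f=-z$. If $d>Q$, the upper bound shows that $z$ is polar. Suppose that $d<Q$ and $z\ne0$. The law of $v$ is invariant under rotations of $\IR^d$, so we may assume that no coordinate of $z$ vanishes. Assumption \ref{assump} then holds by Remark \ref{remassump}(b), and the lower bound shows that $z$ is not polar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsets}]
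Apply Theorem \ref{thmhit} on $T\times A$, using Remark \ref{remassump}(c). The constants in its proof do not depend on $A\subset[-M,M]^d$, since the finite cover used there can be taken to be a cover of $T$ multiplied by $A$. Lemma \ref{lemprod} gives the two inequalities, and shows that $A$ is not polar if $\dim_HA>d-Q$.

Suppose that $\dim_PA<\beta<d-Q$. Then $A$ is a countable union of compact sets, each of which can be covered by $Cr^{-\beta}$ cubes of side $r$ for all $r\le1$, where $C$ depends on the set. Let $A'$ be one of them. Since $d-\beta>Q$, there are covers $(S_j)$ of $T$ and numbers $r_j>w(S_j)$ for which $\sum_jr_j^{d-\beta}$ is arbitrarily small. As $\cM_d(A')\le C\sum_jr_j^{d-\beta}$, the set $A'$ is polar, and so is $A$.

For the last statement, let $\dim_HA<\beta<d-Q$. Cover $A$ by cubes $B_j$ of side $r_j$, with $\sum_jr_j^\beta$ arbitrarily small. For each $j$, cover $T$ by $Cr_j^{\beta-d}$ sets $S$ with $w(S)\le r_j$. This gives $\cM_d(A)\le C\sum_jr_j^\beta$.
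\end{proof}

\section{Polarity of points for random fields with stationary increments}\label{secstat}

Let $v=(v(t),\,t\in\IR^k)$ be a centered continuous Gaussian random field with i.i.d.~components and stationary increments, whose canonical metric $\rho$ does not vanish identically. Set
$$
   \omega(r)=2^{-k}\lambda_k\{h\in[-1,1]^k:\ \rho(0,h)\le r\},\qquad W(r)=\int_0^r\sqrt{\log\frac1{\omega(u)}}\,du .
$$
The function $\omega$ is non-decreasing, right-continuous and positive on $]0,\infty[$. The set $\{h:\rho(0,h)=0\}$ is a proper closed subgroup of $\IR^k$, so $\omega(r)\to0$ as $r\downarrow0$. The function $W$ is concave. It is the entropy integral of Dudley and Fernique.

\begin{theorem}\label{thmstat}
For every closed box $T\subset\IR^k$ with non-empty interior,
\begin{equation}\label{estat}
    Q=\liminf_{r\downarrow0}\frac{\log\omega(r)}{\log W(r)} .
\end{equation}
\end{theorem}

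Together with Theorem \ref{thmQ}, this gives the dimension of the range of every such field, and decides the polarity of points for all values of $d$ except possibly one. The classical formula has $\log r$ in the denominator.

We use the majorizing measure theorem \cite{T87,Tbook} in the following form. There is a universal constant $K_0$ such that every $S\subset T$ has subsets $S_n$, $n\ge0$, with at most $2^{2^n}$ points, for which
\begin{equation}\label{emm}
     \sup_{t\in S}\ \sum_{n\ge0}2^{n/2}\rho(t,S_n)\le K_0\,w(S).
\end{equation}

\begin{lemma}\label{lemmm}
Let $a:\,]0,r[\,\to\,]0,1/4]$ be non-decreasing. Suppose that $S$ carries a probability measure that gives mass at most $a(u)$ to every closed $\rho$-ball of radius $u<r$ with center in $S$. Then
$$
    \int_0^r\sqrt{\log\frac1{a(u)}}\,du\le4K_0\,w(S).
$$
\end{lemma}

\begin{proof}
Let $r_n=\sup\{u<r:\ a(u)\le2^{-2^n-1}\}$, with $\sup\emptyset=0$. Then $r_0=r$ and $r_n\downarrow0$. The set $\{t:\rho(t,S_n)<r_n\}$ has mass at most $1/2$. Integrating the sum in \eqref{emm} therefore gives $\sum_n2^{n/2}r_n\le2K_0w(S)$. On $]r_{n+1},r_n[$, we have $\sqrt{\log(1/a(u))}\le2\cdot2^{n/2}$, and the lemma follows.
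\end{proof}

\begin{proof}[Proof of Theorem \ref{thmstat}]
By stationarity of the increments and subadditivity, we may take $T=[0,1]^k$. Every $\rho$-ball of radius $u$ in $T$ has Lebesgue measure at most $2^k\omega(u)$, so Lemma \ref{lemmm} shows that $W$ is finite. Let $q$ be the right-hand side of \eqref{estat}.

If points $t_j\in T$ have mutual distances greater than $2u$, then the sets $t_j+\{h\in[-1,1]^k:\rho(0,h)\le u\}$ are disjoint subsets of $[-1,2]^k$. So $T$ is covered by $C/\omega(u)$ balls of radius $2u$. By Dudley's entropy bound \cite{Tbook} and the concavity of $W$, a ball $S$ of small radius $2r$ satisfies $w(S)\le CW(r)$. Thus $T$ has a cover with $\sum_jw(S_j)^s\le CW(r)^s/\omega(r)$. For $s>q$, this tends to $0$ along a sequence of values of $r$. Hence $Q\le q$.

Now fix $0<s<q$ and $\varepsilon>0$. For small $r$, we have $\omega(r)\le W(r)^s$. Let $S\subset T$ be closed, with $x=\lambda_k(S)>0$ small, and let $r=\inf\{u:\omega(u)\ge x^{1+\varepsilon}\}$. Then $r$ is positive and small, and $\omega(r)\ge x^{1+\varepsilon}$. For $u<r$, normalized Lebesgue measure on $S$ gives to each ball of radius $u$ a mass at most
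$$
    2^k\omega(u)/x\le2^k\omega(u)^{\varepsilon/(1+\varepsilon)}\le\omega(u)^{\varepsilon/(2+2\varepsilon)}\le1/4 .
$$
By Lemma \ref{lemmm},
$$
    w(S)\ge cW(r)\ge c\,\omega(r)^{1/s}\ge c\,x^{(1+\varepsilon)/s}.
$$
Passing to a subset when $x$ is not small, we get $\lambda_k(S)\le C\,w(S)^{s/(1+\varepsilon)}$ for all closed $S\subset T$. A set and its closure have the same value of $w$. So every cover of $T$ satisfies $\sum_jw(S_j)^{s/(1+\varepsilon)}\ge1/C$, and $Q\ge q$.
\end{proof}

Hakiki, Lee and Xiao \cite{HLX} conjecture that, for strongly locally nondeterministic fields with regularly varying variogram, points are polar exactly when local times do not exist, as for L\'evy processes. The next result shows that this equivalence fails for general stationary processes.

\begin{prop}\label{propex}
For every $q\in\,]1,\infty[$, there is a centered continuous stationary Gaussian process such that, for $T=[0,1]$, we have $Q=q$ and $\dim_H(T,\rho)\le1$. Let $2\le d<q$, and let $v$ consist of $d$ independent copies of this process. Then $\lambda_d(v(T))>0$ a.s.~and no point is polar, but the occupation measure of $v$ is a.s.~singular with respect to $\lambda_d$.
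\end{prop}

\begin{proof}
Let $\theta=1/(q-1)$, and fix an integer $j_0>\theta+1$. Let $b_{j_0}=1$, let $\ell_{j_0}>0$ be small, and for $j\ge j_0$, set
$$
     L_j=\log\frac1{\ell_j},\qquad b_{j+1}=\ell_j^{\,j},\qquad\ell_{j+1}=\exp\big(-\ell_j^{\,2\theta-2j}\big).
$$
Then $b_{j+1}\sqrt{L_{j+1}}=\ell_j^{\,\theta}$ and $\log(1/b_j)=o(L_j)$. The sequence $(b_j)$ decreases, and the sequence $(b_j/\ell_j)$ increases, faster than geometrically.

Consider the stationary Gaussian process with covariance $\sum_jb_j^2\exp(-h^2/\ell_j^2)$. Its canonical distance $\rho(0,h)$ is comparable to $\max_jb_j\min(1,|h|/\ell_j)$. Multiplying distances by a bounded factor does not change the right-hand side of \eqref{estat}, so we compute $\omega$ and $W$ with this maximum. For $b_{j+1}\le r<b_j$, we find that $\omega(r)=r\ell_j/b_j$, and that $W(r)$ is comparable to
$$
     r\sqrt{\log(1/\omega(r))}+\sum_{i>j}b_i\sqrt{L_i}\,.
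$$
The last sum is comparable to $\ell_j^{\,\theta}$. In particular, $W$ is finite, so the process has a continuous version by Dudley's theorem. Set $x=\log(1/r)\le jL_j$. Uniformly over $r\in[b_{j+1},b_j[$,
$$
    \log\frac1{\omega(r)}=x+L_j+o(L_j),\qquad\log\frac1{W(r)}=\min(x,\theta L_j)+o(L_j).
$$
The ratio is asymptotically smallest when $x=\theta L_j$. By Theorem \ref{thmstat}, $Q=(1+\theta)/\theta=q$. Since the variance is constant, Theorems \ref{thmQ} and \ref{thmsets} give the statements about the range and about polarity.

For $|h|\le\ell_j^{\,j+1}$, we have $\rho(0,h)\le C\ell_j^{\,j}$. Covering $T$ by intervals of length $\ell_j^{\,j+1}$ shows that $\dim_H(T,\rho)\le1$. Let $B_j$ be the union of the balls of radius $j^2\ell_j^{\,j}$ centered at the values of $v$ at the left endpoints of these intervals. Then
$$
   \lambda_d(B_j)\le Cj^{2d}\ell_j^{\,dj-j-1},\qquad E\big[\lambda_1\{t\in T:\ v(t)\notin B_j\}\big]\le C/j^2 .
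$$
Both bounds are summable when $d\ge2$. By the Borel--Cantelli lemma, the occupation measure is a.s.~carried by $\limsup_jB_j$, which has Lebesgue measure zero.
\end{proof}

\end{document}
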